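\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[hmargin=2.7cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{asum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Ao}{\mathbf{A}_0}
\newcommand{\fone}{\mathcal{E}^{\mathrm{1D}}}
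\newcommand{\eones}{E^{\mathrm{1D}}_{\star}}
\newcommand{\eoneo}{E^{\mathrm{1D}}_{0}(\ell)}
\newcommand{\ecorr}{E_{\mathrm{corr}}}
\newcommand{\ecorn}{E_{\mathrm{corner},\beta}}
\newcommand{\bdo}{\partial\Gamma_{\mathrm{out}}}
\newcommand{\bdi}{\partial\Gamma_{\mathrm{in}}}
\newcommand{\bdbd}{\partial\Gamma_{\mathrm{bd}}}
\newcommand{\bis}{\mathrm{bis}}
\newcommand{\exl}{\OO(\ell^{-\infty})}
\newcommand{\Lexl}{\OO(L\ell^{-\infty})}

\begin{document}

\title[The energy of almost flat corners]{A Short Proof of the Energy Asymptotics\\ for Almost Flat Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the surface superconductivity regime, a corner of the sample adds a term of order one to the Ginzburg-Landau energy. Correggi and Giacomelli computed this term for opening angles $\pi\pm\delta$, with an error $\OO(\delta^{4/3}|\log\delta|)$. We give a short proof of their theorem and reduce the error to $\OO(\delta^2)$. The lower bound follows from an energy identity and a weighted trace inequality on the bisectrix. It applies directly to every competitor, so that no Agmon estimate or other information on minimizers is needed.
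\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic field that is strong enough to destroy superconductivity in the bulk of a type-II material may leave a thin superconducting layer along its surface. This effect was predicted by Saint-James and de Gennes \cite{SJdG} on the basis of the Ginzburg-Landau (GL) theory \cite{GL}. The layer is sensitive to the shape of the sample, and this note concerns its response to a slight kink in the boundary.

\subsection{Ginzburg-Landau theory}
For a long wire with cross section $\Omega\subset\R^2$, placed in a field parallel to its axis, the GL energy can be written as
\[
 \int_\Omega \diff\rv\,\Big\{\Big|\Big(\nabla+\frac{i\mathbf{A}}{\eps^2}\Big)\psi\Big|^2-\frac{1}{2b\eps^2}\big(2|\psi|^2-|\psi|^4\big)\Big\}+\frac1{\eps^4}\int_{\R^2}\diff\rv\,|\curl\mathbf{A}-1|^2 .
\]
Here $\psi$ is the order parameter, $\mathbf{A}$ is the magnetic potential, $b$ measures the applied field, and $\eps\ll1$ is the thickness of the layer. We write $E^{\mathrm{GL}}_\eps$ for the minimum over $(\psi,\mathbf{A})$.

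\subsection{Critical fields and corners}
If $\partial\Omega$ is smooth, the second and third critical fields correspond to $b=1$ and $b=\Theta_0^{-1}$, where $\Theta_0\simeq0.59$ is the de Gennes constant \cite{FH}. Between them the energy is governed by a one-dimensional problem \cite{AH,CR1}, with a correction proportional to the curvature \cite{CR2}. Convex corners raise the third critical field \cite{BNF,KS}. For $1<b<\Theta_0^{-1}$, however, corners leave the leading order of the energy unchanged \cite{CG1} and first appear at the same order as the curvature \cite{CG2}. Throughout the paper we fix
\[
 1<b<\Theta_0^{-1},\qquad \mu:=1/b\in(\Theta_0,1).
\]

\section{Main Results}

\subsection{Surface superconductivity in domains with corners}
For an interval $I$, let
\[
 \fone_\alpha[f;I]:=\int_I\diff t\,\Big\{f'^2+(t+\alpha)^2f^2-\mu f^2+\tfrac\mu2f^4\Big\}.
\]
Minimization over $\alpha\in\R$ and real $f$ yields an energy $\eones$ and a pair $(\alpha_\star,f_\star)$ when $I=\R^+$. It yields an energy $\eoneo$ and a pair $(\alpha_0,f_0)$ when $I=[0,\ell]$; see Appendix~\ref{app}. The curvature coefficient is
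\begin{equation}\label{eq:ecorr}
 \ecorr:=\int_0^\infty\diff t\;t\,\Big\{f_\star'^2-\alpha_\star(t+\alpha_\star)f_\star^2-\mu f_\star^2+\tfrac\mu2f_\star^4\Big\}.
\end{equation}
Let $\Omega$ be a bounded, simply connected, smooth curvilinear polygon with curvature $\mathfrak K$ and interior angles $\beta_1,\dots,\beta_N\in(0,2\pi)$. By \cite[Thm.~2.1]{CG2}, as $\eps\to0$,
\begin{equation}\label{eq:CG2}
 E^{\mathrm{GL}}_\eps=\frac{|\partial\Omega|\,\eones}{\eps}-\ecorr\int_{\partial\Omega}\mathfrak K+\sum_{j=1}^NE_{\mathrm{corner},\beta_j}+o(1),
\end{equation}
with the corner energies defined next. We shall use \eqref{eq:CG2} only in Corollary~\ref{cor}.

\subsection{Corner effective energy}
Given an opening angle $\beta$, put
\[
 \tau:=\cot\tfrac\beta2=\tan\tfrac{\pi-\beta}2 .
\]
For $L\geq\tau\ell$, the corner region $\Gamma=\Gamma_\beta(L,\ell)$ of Fig.~\ref{fig} is the union of two trapezoids,
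\begin{equation}\label{eq:halves}
 \Gamma^\pm=\{0\leq t\leq\ell,\ \ \tau t\leq\pm s\leq L\},
\end{equation}
joined along the bisectrix $s=\pm\tau t$. Each half carries its own positively oriented Cartesian coordinates $(s,t)$, centered at the vertex $V$. The boundary of $\Gamma$ consists of $\bdo=\{t=0\}$, $\bdi=\{t=\ell\}$ and $\bdbd=\{s=\pm L\}$. Reflex angles correspond to $\tau<0$.

\begin{figure}[ht]
\begin{tikzpicture}
 \draw[thick] (-3.864,1.035)--(0,0)--(3.864,1.035);
 \draw (3.864,1.035)--(3.502,2.387)--(0,1.449)--(-3.502,2.387)--(-3.864,1.035);
 \draw[dashed] (0,0)--(0,1.449);
 \node[below] at (0,0) {\small$V$};
 \node[above] at (0,1.449) {\small$D$};
 \node at (1.9,1.25) {$\Gamma^+$};
 \node at (-1.9,1.25) {$\Gamma^-$};
 \node at (2.3,0.2) {\small$\bdo$};
 \node at (1.7,2.25) {\small$\bdi$};
 \node at (4.3,1.8) {\small$\bdbd$};
\end{tikzpicture}
\caption{The corner region for $\beta<\pi$.}\label{fig}
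\end{figure}

With $\Ao(\rv):=\frac12\rv^\perp$, the local energy is
\[
 \G[\psi]:=\int_\Gamma\diff\rv\;e[\psi],\qquad e[\psi]:=|(\nabla+i\Ao)\psi|^2-\mu|\psi|^2+\tfrac\mu2|\psi|^4 .
\]
In \cite{CG2,CG3} it is minimized with the Dirichlet datum
\[
 \psi_\star:=f_0(t)\,e^{-i(\alpha_0+t/2)s}
\]
on $\bdbd\cup\bdi$. This datum needs a convention near the inner vertex $D$. The coordinate $s$ jumps there, and a function with a jump is not the trace of an $H^1$ function. Since $f_0$ is exponentially small near $D$, the choice of convention should not matter, and we allow any of the following kind.

\begin{asum}[Boundary datum]\label{asum}\mbox{}\\
The function $\psi_\sharp$ is Lipschitz on $\Gamma$, it equals $\psi_\star$ on $\bdbd\cap\{t\leq\ell/2\}$, and
\begin{equation}\label{eq:datum}
 |\psi_\sharp|+|(\nabla+i\Ao)\psi_\sharp|\leq C_\sharp\,e^{-t}\quad\text{a.e. in }\Gamma,
\end{equation}
with $C_\sharp$ independent of $\beta$, $L$ and $\ell$.
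\end{asum}

For $L\geq2$ one may take $\psi_\sharp=\min\{1,\pm s-\tau t\}\,\psi_\star$ in $\Gamma^\pm$. If $L\geq\tau\ell+1$, this alters the datum only within distance $1$ of $D$. One may also interpolate the phase across the bisectrix, as the trial state of \cite{CG3} does. We set
\begin{gather*}
 \mathscr D:=\{\psi\in H^1(\Gamma):\ \psi=\psi_\sharp\text{ on }\bdbd\cup\bdi\},\\
 \ecorn(L,\ell):=\inf_{\psi\in\mathscr D}\G[\psi]-2L\eoneo .
\end{gather*}
The quantity $\ecorn$ in \eqref{eq:CG2} is the limit of $\ecorn(L,\ell)$ as $\ell\to\infty$ with $\ell\ll L\ll\ell^m$, for a fixed $m>1$ \cite[Prop.~2.2]{CG2}.

\subsection{Main results}
It was conjectured in \cite{CG2} that $\ecorn=-(\pi-\beta)\ecorr$. The main theorem of \cite{CG3} confirms this to first order at $\beta=\pi\pm\delta$, with remainder $\OO(\delta^{4/3}|\log\delta|)+\OO(L^2\ell^{-\infty})$. Some remainder is unavoidable, because for convex angles the exact formula fails when $b$ is close to $\Theta_0^{-1}$ \cite{CGK,KS}. We prove the theorem of \cite{CG3} in the following sharper form.

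\begin{teo}[Energy of an almost flat corner]\label{teo}\mbox{}\\
Let $1<b<\Theta_0^{-1}$ and let Assumption~\ref{asum} hold. There are $\delta_0,\ell_0>0$ such that, for $0\leq\delta\leq\delta_0$, $\beta=\pi\pm\delta$, $\ell\geq\ell_0$ and $L\geq\max\{2,\tau\ell\}$,
\begin{equation}\label{eq:main}
 E_{\mathrm{corner},\pi\pm\delta}(L,\ell)=\pm\delta\,\ecorr+\OO(\delta^2)+\Lexl .
\end{equation}
\end{teo}

Here and below, $\exl$ denotes a quantity bounded by $C_n\ell^{-n}$ for every $n$. All constants, including those called $c,C>0$, depend only on $b$ and $C_\sharp$.

\begin{cor}[Domains with almost flat corners]\label{cor}\mbox{}\\
Let $\Omega$ be as in \eqref{eq:CG2}, with $|\pi-\beta_j|\leq\delta_0$ for every $j$. Then, as $\eps\to0$,
\[
 E^{\mathrm{GL}}_\eps=\frac{|\partial\Omega|\,\eones}{\eps}-2\pi\ecorr+\OO\Big(\sum_{j}(\pi-\beta_j)^2\Big)+o(1).
\]
\end{cor}

The only results quoted in the proof of Theorem~\ref{teo} are the basic properties of the one-dimensional minimizers listed in \S\ref{sec:1d}. Section~\ref{sec:prel} introduces the tools and explains their origin, Section~\ref{sec:proofs} contains the two energy bounds, and Appendix~\ref{app} proves two one-dimensional lemmas.

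\section{Mathematical Setting and Preliminaries}\label{sec:prel}

From now on $|\tau|\leq\frac12$, $L\geq\max\{2,\tau\ell\}$, and $\ell$ is large. We abbreviate
\[
 f:=f_\star,\qquad\alpha:=\alpha_\star,\qquad a(t):=t+\alpha,
\]
and introduce three functions on the half-line:
\begin{equation}\label{eq:FKw}
 F(t):=2\int_0^t af^2,\qquad K:=f^2+F,\qquad w:=ff'-aF .
\end{equation}
The first two are the potential function and the cost function of \cite{CR1}. Lemma~\ref{lem:cost} shows that
\begin{equation}\label{eq:weights}
 -f^2<F\leq0,\qquad |f'|\leq C(1+t)f,\qquad K\geq\frac{c\,f^2}{(1+t)^2},\qquad|w|\leq\frac{C f^2}{1+t}.
\end{equation}

\subsection{Systems of coordinates}
We use only the coordinates \eqref{eq:halves}. The function $t$ is continuous across the bisectrix, while $s$ is not. By rotation invariance $\Ao=\frac12(-t,s)$ in both halves. Therefore, for every $\xi\in\R$,
\begin{equation}\label{eq:gauge}
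 (\nabla+i\Ao)\big(e^{-i(\xi+t/2)s}\varphi\big)=e^{-i(\xi+t/2)s}\big(\nabla-i(t+\xi)\ev_s\big)\varphi .
\end{equation}
Given $\psi$, we define $u$ and its current separately in $\Gamma^+$ and $\Gamma^-$ by
\begin{equation}\label{eq:u}
 \psi=f(t)\,e^{-i(\alpha+t/2)s}\,u,\qquad\jv=(j_s,j_t):=\Im(\bar u\nabla u).
\end{equation}
The modulus $|u|=|\psi|/f$ does not jump across the bisectrix. The next lemma is a pointwise form of the splitting used in \cite{CR1}.

\begin{lem}[Splitting of the energy density]\label{lem:split}\mbox{}\\
If $u$ is smooth, then
\begin{equation}\label{eq:local}
 e[\psi]=-\tfrac\mu2f^4+q[u]+\partial_s(Fj_t)+\partial_t\big(ff'|u|^2-Fj_s\big),
\end{equation}
where
\begin{equation}\label{eq:q}
\begin{split}
 q[u]&:=f^2|\nabla u|^2-2F\,\Im\big(\overline{\partial_su}\,\partial_tu\big)+\tfrac\mu2f^4(1-|u|^2)^2\\
 &\phantom{:}\geq K|\nabla u|^2+\tfrac\mu2f^4(1-|u|^2)^2\geq0 .
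\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:gauge},
\[
 |(\nabla+i\Ao)\psi|^2=f^2|\nabla u|^2-F'j_s+(a^2f^2-ff'')|u|^2+\partial_t(ff'|u|^2).
\]
The equation \eqref{eq:ode} gives $a^2f^2-ff''=\mu f^2-\mu f^4$. Moreover,
\[
 -F'j_s=\partial_s(Fj_t)-\partial_t(Fj_s)-F\curl\jv,\qquad\curl\jv=2\Im\big(\overline{\partial_su}\,\partial_tu\big).
\]
Adding $-\mu f^2|u|^2+\frac\mu2f^4|u|^4$ yields \eqref{eq:local}. The inequality in \eqref{eq:q} follows from $|\curl\jv|\leq|\nabla u|^2$ and $f^2-|F|=K$.
\end{proof}

\subsection{Sketch of the proof}
For the upper bound we remove the phase jump of $\psi_\star$ by a correction of size $\tau$, spread over a strip of unit width along the bisectrix. Its linear contribution is computed exactly, and its quadratic contribution is $\OO(\tau^2)$. Correcting the phase is an idea of \cite{CG3}, where it is done in a thin sector, as it is in \cite{BFKR}. Our trial state has the form used by Kachmar and Sundqvist \cite{KS} for the linear problem, with a simpler cut-off.

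For the lower bound we integrate \eqref{eq:local}. The substitution \eqref{eq:u} goes back to \cite{LM,AH}, and the treatment of the current through $F$ and $K$ is due to Correggi and Rougerie \cite{CR1}. As in \cite{CG3}, the corner shows up through a boundary term on the bisectrix. The simplification comes from two further points.
\begin{itemize}
 \item We factor out the half-line profile $f_\star$, although the datum is built from $f_0$. Then $K$ is positive everywhere, and no region near $t=\ell$ has to be cut away.
 \item The term on the bisectrix is exactly $2\tau\int w|u|^2$. Both summands of $w$ have size $tf^2$ for large $t$, but they cancel down to $f^2/t$. This is the weight that $q[u]$ controls through a trace inequality of Hardy type. Hence $|u|$ can be replaced by $1$ at a cost $\OO(\tau^2)$.
\end{itemize}
We thus need neither the Agmon and pointwise estimates on minimizers, nor the decomposition into four regions, nor the optimizations over auxiliary scales used in \cite{CG3}. The sign of $\tau$ plays no role.

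\section{Proofs}\label{sec:proofs}

\subsection{Energy upper bound}

\begin{pro}[Upper bound]\label{pro:ub}\mbox{}\\
We have $\ \ecorn(L,\ell)\leq-2\tau\ecorr+C\tau^2+\Lexl$.
\end{pro}

\begin{proof}
In $\Gamma^\pm$ let $x:=\pm s-\tau t\geq0$, and set
\[
 \theta(t):=\tau t\big(\alpha_0+\tfrac t2\big),\qquad\phi:=\pm\theta(t)\,(1-x)_+,\qquad\psi_1:=\psi_\star e^{i\phi}.
\]
On the bisectrix $x=0$, both definitions give $\psi_1=f_0(t)$, so $\psi_1$ is Lipschitz on $\Gamma$. For $t\leq\ell/2$ we have $L-\tau t\geq L/2\geq1$, so $\phi=0$ on $\bdbd\cap\{t\leq\ell/2\}$. Let $e_0(t)$ be the integrand of $\fone_{\alpha_0}[f_0;[0,\ell]]$. By \eqref{eq:gauge},
\[
 e[\psi_1]=e_0(t)-2(t+\alpha_0)f_0^2\,\partial_s\phi+f_0^2|\nabla\phi|^2 .
\]
The last term has integral $\OO(\tau^2)$, because $|\nabla\phi|\leq C|\tau|(1+t)^2\mathbf 1_{\{x\leq1\}}$ and $f_0$ decays as in \eqref{eq:decay}. The slice of $\Gamma^\pm$ at height $t$ has length $L-\tau t$. The integral of $\partial_s\phi$ over it is $-\theta(t)\min\{1,L-\tau t\}$, which equals $-\theta(t)$ for $t\leq\ell/2$. Thus
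\[
 \G[\psi_1]=2L\eoneo-2\tau\int_0^\ell\diff t\;t\,\big\{e_0-(t+\alpha_0)(t+2\alpha_0)f_0^2\big\}+\OO(\tau^2)+\exl .
\]
The expression in braces is the one in \eqref{eq:ecorr}, with $(\alpha_0,f_0)$ in place of $(\alpha_\star,f_\star)$. By Lemma~\ref{lem:compare} and \eqref{eq:decay}, the integral equals $\ecorr+\exl$.

To meet the boundary condition, let $\eta(t):=\min\{1,(\ell/2-t)_+\}$ and
\[
 \psi_{\mathrm{trial}}:=\eta\psi_1+(1-\eta)\psi_\sharp\in\mathscr D .
\]
This function differs from $\psi_1$ only for $t\geq\ell/2-1$. Both functions obey a bound of the form \eqref{eq:datum}, so their energies differ by $\Lexl$.
\end{proof}

\subsection{Energy lower bound}

\begin{pro}[Lower bound]\label{pro:lb}\mbox{}\\
If $|\tau|$ is small enough, depending only on $b$, then $\ \ecorn(L,\ell)\geq-2\tau\ecorr-C\tau^2+\Lexl$.
\end{pro}

We first prove the identity and the trace inequality announced above. An integral $\int_\bis\diff t$ is taken along the bisectrix, parametrized by $t\in[0,\ell]$.

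\begin{pro}[Energy identity]\label{pro:id}\mbox{}\\
For every Lipschitz $\psi\in\mathscr D$, and with a remainder uniform in $\psi$,
\begin{equation}\label{eq:id}
 \G[\psi]=2L\eoneo-2\tau\ecorr+\int_\Gamma\diff\rv\;q[u]+2\tau\int_\bis\diff t\;w\,(|u|^2-1)+\Lexl .
\end{equation}
\end{pro}

\begin{proof}
Integrating \eqref{eq:local} with Green's formula, we get
\[
 \int_{\Gamma^\pm}e[\psi]=\int_{\Gamma^\pm}\big(q[u]-\tfrac\mu2f^4\big)+\oint_{\partial\Gamma^\pm}\omega,\qquad\omega:=F\,\Im(\bar u\,\diff u)-ff'|u|^2\,\diff s,
\]
with counterclockwise orientation. This formula extends from smooth to Lipschitz $u$ by mollification.

On $\bdo$ we have $\omega=0$, since $F(0)=f'(0)=0$. On $\bdbd\cap\{t\leq\ell/2\}$ we also have $\omega=0$, since $s$ is constant and $u=(f_0/f)e^{-i(\alpha_0-\alpha)s}$ has constant phase. On the rest of $\partial\Gamma$ we have $t\geq\ell/2$ and $\psi=\psi_\sharp$. There \eqref{eq:gauge}, \eqref{eq:weights} and \eqref{eq:datum} bound $\omega$ by $C(1+t)e^{-2t}$ per unit length, so this part contributes $\Lexl$.

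On the bisectrix, seen from $\Gamma^\pm$, we have $s=\pm\tau t$ and $u=(\psi/f)\,e^{\pm i\tau t(\alpha+t/2)}$. The derivative of $t(\alpha+t/2)$ is $a$. Hence, with $J:=f^{-2}\Im(\bar\psi\,\frac{\diff\psi}{\diff t})$,
\[
 \omega=\big\{F\,(J\pm\tau a|u|^2)\mp\tau ff'|u|^2\big\}\,\diff t=\big\{FJ\mp\tau w|u|^2\big\}\,\diff t .
\]
The boundary of $\Gamma^+$ runs down the bisectrix and that of $\Gamma^-$ runs up. The terms $FJ$ therefore cancel, and $2\tau\int_\bis w|u|^2$ remains.

Finally, by \eqref{eq:opt}, \eqref{eq:decay} and \eqref{eq:wcorr},
\begin{align*}
 -\frac\mu2\int_\Gamma f^4+2\tau\int_0^\ell w&=-\mu L\int_0^\ell f^4+2\tau\int_0^\ell\Big(w+\frac\mu2\,tf^4\Big)\\
 &=2L\eones-2\tau\ecorr+\Lexl ,
\end{align*}
and Lemma~\ref{lem:compare} allows us to replace $\eones$ by $\eoneo$.
\end{proof}

\begin{remark}[The two parts of $w$]\mbox{}\\
The part $-aF$ comes from the jump of $s$, and the part $ff'$ comes from the jump of $\nabla t$. The fluxes of $|u|^2f\nabla f$ out of $\Gamma^+$ and $\Gamma^-$ add up, whereas in the proof of \cite[Prop.~4.3]{CG3} they are taken to cancel. Keeping them is what produces the last bound in \eqref{eq:weights}.
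\end{remark}

\begin{pro}[Trace inequality]\label{pro:trace}\mbox{}\\
Let $p(t):=f^2(t)/(1+t)$. Every real Lipschitz function $z$ on $\Gamma^+$ satisfies
\begin{equation}\label{eq:trace}
 \int_\bis\diff t\;p\,z^2\leq C\int_{\Gamma^+}\diff\rv\,\big\{K|\nabla z|^2+f^4z^2\big\}+2\int_0^\ell\diff t\;p(t)\,z^2(L,t).
\end{equation}
\end{pro}

\begin{proof}
Let $\lambda(t):=\min\{t,1\}$ and $\mathbf X:=p\,z^2\,(-\ev_s+\lambda\ev_t)$. The flux of $\mathbf X$ out of $\Gamma^+$ is zero through $\{t=0\}$, nonnegative through $\{t=\ell\}$, and equal to $-\int_0^\ell p\,z^2(L,t)$ through $\{s=L\}$. Through the bisectrix it is
\[
 \int_\bis(1+\tau\lambda)\,p\,z^2\geq\frac12\int_\bis p\,z^2 .
\]
On the other hand,
\[
 \operatorname{div}\mathbf X=(\lambda p)'z^2+2pz\,(-\partial_sz+\lambda\partial_tz)\leq\big((\lambda p)'+f^2\big)z^2+\frac{2f^2}{(1+t)^2}|\nabla z|^2 .
\]
The coefficient of $|\nabla z|^2$ is at most $CK$ by \eqref{eq:weights}. Since $f'/(tf)\to-1$ by Lemma~\ref{lem:cost}, we have $(\lambda p)'/f^2\to-2$ as $t\to\infty$. The coefficient of $z^2$ is thus negative for large $t$. As $f$ is bounded away from zero on bounded intervals, this coefficient is at most $Cf^4$ everywhere. The divergence theorem now gives \eqref{eq:trace}.
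\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lb}]
Lipschitz functions are dense in $\mathscr D$, and $\G$ is continuous on $H^1(\Gamma)$. It therefore suffices to bound \eqref{eq:id} from below. Put
\[
 z:=|u|-1,\qquad T:=\int_\bis\diff t\;p\,z^2 .
\]
Then $|\nabla z|\leq|\nabla u|$ and $z^2\leq(1-|u|^2)^2$. On $\{s=L\}$ we have $pz^2\leq(|\psi_\sharp|-f)^2$. The integral of this function is $\exl$, by Lemma~\ref{lem:compare} for $t\leq\ell/2$, and by \eqref{eq:datum} and \eqref{eq:decay} for $t\geq\ell/2$. Hence \eqref{eq:q} and \eqref{eq:trace} give
\[
 \int_\Gamma q[u]\geq c\,T+\exl .
\]
Next, $|u|^2-1=z^2+2z$, $|w|\leq Cp$ and $\int_0^\infty p<\infty$. By the Cauchy-Schwarz inequality,
\[
 \Big|2\tau\int_\bis w\,(|u|^2-1)\Big|\leq C|\tau|\big(T+\sqrt T\big).
\]
If $C|\tau|\leq c/2$, the two integral terms in \eqref{eq:id} add up to at least
\[
 \tfrac c2\,T-C|\tau|\sqrt T+\exl\geq-\tfrac{C^2}{2c}\,\tau^2+\exl .\qedhere
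\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{teo}]
For $\beta=\pi\pm\delta$ we have $-2\tau=\pm2\tan(\delta/2)=\pm\delta+\OO(\delta^3)$. Propositions~\ref{pro:ub} and~\ref{pro:lb} then give \eqref{eq:main}.
\end{proof}

\begin{remark}[Rounded inner boundary]\mbox{}\\
For $\beta>\pi$ one may prefer to bound $\Gamma$ by the curve at distance $\ell$ from $\bdo$. This removes a piece near $D$ contained in $\{t\geq\ell/2\}$. Extending competitors to that piece by $\psi_\sharp$, or restricting $\psi_{\mathrm{trial}}$, changes the energy by $\exl$. So \eqref{eq:main} holds for that region too.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Letting $\ell\to\infty$ with $\ell\ll L\ll\ell^m$ in \eqref{eq:main}, we find
\[
 E_{\mathrm{corner},\beta_j}=-(\pi-\beta_j)\ecorr+\OO\big((\pi-\beta_j)^2\big).
\]
Insert this in \eqref{eq:CG2} and use the Gauss-Bonnet formula $\int_{\partial\Omega}\mathfrak K+\sum_j(\pi-\beta_j)=2\pi$.
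\end{proof}

\appendix

\section{One-dimensional Effective Models}\label{app}

\subsection{Effective models on the half-line and on an interval}\label{sec:1d}
We quote the following standard facts; see \cite[\S14.2]{FH}, \cite[\S3]{CR1} and \cite[Appendix~A]{CG2}. For $\Theta_0<\mu<1$, the half-line problem has a minimizing pair $(\alpha,f)$ with $f$ smooth and strictly positive on $[0,\infty)$. It satisfies
\begin{gather}
 f''=(a^2-\mu+\mu f^2)f,\qquad f'(0)=0,\label{eq:ode}\\
 \int_0^\infty af^2=0,\qquad\eones=-\frac\mu2\int_0^\infty f^4,\label{eq:opt}
\end{gather}
and $f\leq Ce^{-a^2/2}$. For large $\ell$, the problem on $[0,\ell]$ has a minimizing pair\footnote{The reflection $t\mapsto\ell-t$ produces another minimizing pair, concentrated at $t=\ell$. As in \cite{CG2,CG3}, $(\alpha_0,f_0)$ denotes one concentrated at $t=0$.} with $|\alpha_0|\leq C$ and $0<f_0\leq Ce^{-(t+\alpha_0)^2/2}$. The function $f_0$ solves \eqref{eq:ode} with $\alpha_0$ in place of $\alpha$, and $f_0'(\ell)=0$.

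Integrating the equations from $t$ to the right endpoint, we obtain decay of the derivatives as well. In particular,
\begin{equation}\label{eq:decay}
 f+|f'|\leq Ce^{-2t}\ \text{ on }\R^+,\qquad f_0+|f_0'|\leq Ce^{-2t}\ \text{ on }[0,\ell].
\end{equation}

\subsection{Cost function}
The positivity of $K$ is due to \cite{CR1}. We include its short proof, and then determine the behavior of $K$ and $w$ at infinity.

\begin{lem}[The functions $F$, $K$ and $w$]\label{lem:cost}\mbox{}\\
The bounds \eqref{eq:weights} hold, $f'/(tf)\to-1$ as $t\to\infty$, and
\begin{equation}\label{eq:wcorr}
 \int_0^\infty\Big(w+\frac\mu2\,tf^4\Big)=-\ecorr .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:opt}, $F$ vanishes at $0$ and at infinity. Its derivative $2af^2$ changes sign once, from negative to positive, so $F\leq0$. Moreover,
\begin{equation}\label{eq:first}
 F=a^2f^2-f'^2-\mu f^2+\tfrac\mu2f^4,
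\end{equation}
because both sides vanish at infinity and, by \eqref{eq:ode}, have the same derivative. We have $K(0)>0$ and $K(t)\to0$ as $t\to\infty$. If $K$ were not strictly positive, it would attain a nonpositive minimum at an interior point. There $0=K'=2f(f'+af)$, and \eqref{eq:first} would give $K=(1-\mu)f^2+\frac\mu2f^4>0$. This contradiction proves $K>0$.

Set $g:=-f'/f$ and $k:=K/f^2\in(0,1]$. Then \eqref{eq:first} reads
\begin{equation}\label{eq:g}
 g^2-a^2=1-\mu+\tfrac\mu2f^2-k .
\end{equation}
The right side is bounded, so $|g|\leq C(1+t)$ and $|g|/t\to1$. In particular $g$ has a constant sign for large $t$. This sign is positive because $f\to0$, so $g/t\to1$.

By l'H\^opital's rule, $k-1=F/f^2$ tends to $\lim(-a/g)=-1$. Thus $k\to0$, and \eqref{eq:g} gives $t(g-a)\to(1-\mu)/2$. Since $K'=-2(g-a)f^2$, a second application of the rule yields
\[
 \lim_{t\to\infty}t^2k=\lim_{t\to\infty}\frac{K}{t^{-2}f^2}=\lim_{t\to\infty}\frac{t\,(g-a)}{g/t+t^{-2}}=\frac{1-\mu}2>0 .
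\]
This proves the lower bound on $K$ in \eqref{eq:weights}. The bound on $w$ follows too, because $w/f^2=-(g-a)-ak$ is continuous and is $\OO(1/t)$ at infinity.

For \eqref{eq:wcorr}, we multiply \eqref{eq:ode} by $tf$ and integrate by parts, and we integrate $aF$ by parts using $a=\big(t(\alpha+t/2)\big)'$. This gives
\[
 \int_0^\infty ff'=-\int_0^\infty t\,\big\{f'^2+a^2f^2-\mu f^2+\mu f^4\big\},\qquad
 \int_0^\infty aF=-\int_0^\infty t\,(a+\alpha)\,af^2 .
\]
Subtract the second identity from the first and compare with \eqref{eq:ecorr}.
\end{proof}

\subsection{Comparison of the two models}
Estimates of the following type are known; see, e.g., \cite[Lemma~2.1]{CGK}. Here they are a by-product of Lemma~\ref{lem:split}.

\begin{lem}[Dependence on $\ell$]\label{lem:compare}\mbox{}\\
We have $\ |\eoneo-\eones|+|\alpha_0-\alpha|+\|f_0-f\|_{H^1(0,\ell)}=\exl$.
\end{lem}

\begin{proof}
Let $r:=f_0/f$ and $\nu:=\alpha_0-\alpha$. For $\psi=\psi_\star$ we have $u=r(t)e^{-i\nu s}$ and $\jv=(-\nu r^2,0)$. Integrating \eqref{eq:local} in $t$ at fixed $s$ gives
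\[
 \eoneo=-\frac\mu2\int_0^\ell f^4+\int_0^\ell q[u]+(ff'+\nu F)\,r^2\Big|_{t=\ell}=\eones+\int_0^\ell q[u]+\exl ,
\]
since the boundary term is $\OO(\ell f_0^2(\ell))$ by \eqref{eq:weights}. By minimality,
\[
 \eoneo\leq\fone_\alpha[f;[0,\ell]]=\eones+\exl .
\]
As $q[u]\geq0$, both $\eoneo-\eones$ and $\int_0^\ell q[u]$ are $\exl$. On $[0,\ell]$, \eqref{eq:q} and \eqref{eq:weights} imply
\[
 q[u]\geq c\,\ell^{-2}\big\{(fr')^2+\nu^2f_0^2\big\}+\tfrac\mu2(f_0-f)^4 .
\]
The last term and H\"older's inequality give $\|f_0-f\|_{L^2(0,\ell)}=\exl$. In particular $\|f_0\|_{L^2(0,\ell)}\geq c$, whence $\nu=\exl$. Finally, $(f_0-f)'=fr'+(f'/f)(f_0-f)$ with $|f'/f|\leq C\ell$, so this derivative is also $\exl$ in $L^2(0,\ell)$.
\end{proof}

\begin{thebibliography}{BFKR}

\bibitem[AH]{AH} Y. Almog, B. Helffer, The distribution of surface superconductivity along the boundary: on a conjecture of X.~B. Pan, \emph{SIAM J. Math. Anal.} \textbf{38} (2007), 1715--1732.

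\bibitem[BNF]{BNF} V. Bonnaillie-No\"el, S. Fournais, Superconductivity in domains with corners, \emph{Rev. Math. Phys.} \textbf{19} (2007), 607--637.

\bibitem[BFKR]{BFKR} V. Bonnaillie-No\"el, S. Fournais, A. Kachmar, N. Raymond, Discrete spectrum of the magnetic Laplacian on perturbed half-planes, \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024); arXiv:2208.13646.

\bibitem[CG1]{CG1} M. Correggi, E.~L. Giacomelli, Surface superconductivity in presence of corners, \emph{Rev. Math. Phys.} \textbf{29} (2017), 1750005.

\bibitem[CG2]{CG2} M. Correggi, E.~L. Giacomelli, Effects of corners in surface superconductivity, \emph{Calc. Var. Partial Differential Equations} \textbf{60} (2021), 236.

\bibitem[CG3]{CG3} M. Correggi, E.~L. Giacomelli, Almost flat angles in surface superconductivity, \emph{Nonlinearity} \textbf{34} (2021). References are to the preprint arXiv:2011.07562 of November 2020.

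\bibitem[CGK]{CGK} M. Correggi, E.~L. Giacomelli, A. Kachmar, On the Ginzburg-Landau energy of corners, \emph{Nonlinearity} \textbf{38} (2025); arXiv:2403.11286.

\bibitem[CR1]{CR1} M. Correggi, N. Rougerie, On the Ginzburg-Landau functional in the surface superconductivity regime, \emph{Comm. Math. Phys.} \textbf{332} (2014), 1297--1343; erratum, \textbf{338} (2015), 1451--1452.

\bibitem[CR2]{CR2} M. Correggi, N. Rougerie, Effects of boundary curvature on surface superconductivity, \emph{Lett. Math. Phys.} \textbf{106} (2016), 445--467.

\bibitem[FH]{FH} S. Fournais, B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem[GL]{GL} V.~L. Ginzburg, L.~D. Landau, On the theory of superconductivity, \emph{Zh. Eksp. Teor. Fiz.} \textbf{20} (1950), 1064--1082.

\bibitem[KS]{KS} A. Kachmar, M. Sundqvist, Bound states for the magnetic Neumann Laplacian in planar sectors, preprint arXiv:2607.12600 (2026).

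\bibitem[LM]{LM} L. Lassoued, P. Mironescu, Ginzburg-Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} \textbf{77} (1999), 1--26.

\bibitem[SJdG]{SJdG} D. Saint-James, P.~G. de Gennes, Onset of superconductivity in decreasing fields, \emph{Phys. Lett.} \textbf{7} (1963), 306--308.

\end{thebibliography}

\end{document}
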